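\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\Aut}{\mathbb G}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{The Spectral Gap of Glauber Dynamics is\\ Approximately Attained by Local Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

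\begin{document}
\maketitle

\begin{abstract}
Consider a bounded-degree spin system that has strong spatial mixing and a Poincar\'e inequality under every pinning. We prove that the spectral gap of its Glauber dynamics is attained, up to $\eps$, by a sum of local functions whose radius does not depend on the size of the graph. No monotonicity, amenability or small parameter is needed, and the result covers the hard-core and Ising models throughout the uniqueness regime. We deduce a deterministic polynomial-time approximation scheme for the gap. We also determine its limit on regular graphs of large girth, where it depends only on the adjacency spectrum and is maximized by Ramanujan graphs, and its limiting distribution on random regular graphs.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite graph of maximum degree at most $d$. A \emph{spin system} on $G$ is a probability measure on $[q]^V$ of the form
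\[
\mu(x)\ \propto\ \prod_{v\in V}h_v(x_v)\prod_{uv\in E}w_{uv}(x_u,x_v),\qquad h_v>0,\quad w_{uv}\ge0 .
\]
Its \emph{Glauber dynamics} resamples each spin at rate one, conditionally on the others. The generator is $-L$, where $L=\sum_vL_v$ and $L_vf=f-\E[f\mid x_{V\setminus\{v\}}]$. The \emph{spectral gap} $\gamma$ is the minimum of $\cE(f)/\Var(f)$, where $\cE(f)=\ip{f}{Lf}$ in $L^2(\mu)$. The discrete-time chain has gap $\gamma/|V|$.

For many models, $\gamma$ is known to be of constant order throughout the tree uniqueness regime \cite{MS13,CLV21}. Its \emph{value} is much less understood. Can it be approximated in polynomial time, as the partition function can \cite{Wei06}? Does it converge on large-girth or random regular graphs, as it does on tori \cite{LS13}, and if so to what? To our knowledge both questions have been open. We answer them by showing that it is enough to minimize over a space of dimension $O(|V|)$.

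We assume throughout that $\mu$ is not a point mass and that it is \emph{permissive}: whatever spins the neighbors of a vertex carry, some spin at that vertex has positive weight. A \emph{pinning} of $\mu$ is $\mu$ conditioned on a feasible assignment to some, possibly empty, set of vertices. Write $B_r(v)$ for the ball of radius $r$ around $v$. We call $\mu$ \emph{mixing}, with parameters $\kappa>0$ and $R_*(\cdot,\cdot)$, if the following two conditions hold.
\begin{itemize}
\item[(P)] For every pinning, the Glauber dynamics on the unpinned vertices has gap at least $\kappa$.
\item[(S)] For every $r$ and $\eta>0$ there is $R_*(r,\eta)>r$ such that, for every pinning $\nu$, vertex $v$ and $R\ge R_*(r,\eta)$, all assignments $\sigma$ to $B_r(v)$ and $\tau$ to $V\setminus B_R(v)$ satisfy
\[
|\nu(\sigma,\tau)-\nu(\sigma)\nu(\tau)|\le\eta\,\nu(\sigma,\tau).
\]
\end{itemize}
An \emph{$R$-local sum} is a function $\psi=\sum_v\varphi_v$ in which $\varphi_v$ depends only on the spins in $B_R(v)$.

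\begin{theorem}[Local Sums Attain the Gap]\label{thm:main}
For every $\eps>0$ there are $R\ge1$ and $c>0$, depending only on $\eps,d,\kappa,R_*$, such that every mixing spin system has an $R$-local sum $\psi=\sum_v\varphi_v$ with
\[
\sum_v\|\varphi_v\|^2\le1\qquad\text{and}\qquad\|L\psi\|^2\le(\gamma+\eps)\,\cE(\psi)-c .
\]
In particular, by Cauchy--Schwarz,
\[
\gamma\ \le\ \frac{\cE(\psi)}{\Var(\psi)}\ \le\ \frac{\|L\psi\|^2}{\cE(\psi)}\ \le\ \gamma+\eps .
\]
\end{theorem}

\paragraph{Models covered:}
Condition (S) is strong spatial mixing with no requirement on the rate. For a fixed permissive model it follows from the usual single-vertex form: expose the spins of $B_r(v)$ one at a time, and use that nonzero marginals are bounded below. The following models are therefore mixing, uniformly over all graphs of maximum degree at most $d$:
\begin{itemize}
\item the hard-core model with fugacity below $(d-1)^{d-1}/(d-2)^d$ \cite{Wei06,CLV21};
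\item antiferromagnetic two-spin systems that are up-to-$d$ unique \cite{LLY13,CLV21};
\item the ferromagnetic Ising model with $(d-1)\tanh\beta<1$ \cite{MS13};
\item permissive models satisfying Dobrushin's condition, such as colorings with $q>2d$.
\end{itemize}

\paragraph{One local function is not enough:}
On the $d$-regular tree $T$ with $d\ge3$, take the zero-field Ising model with small $\beta>0$. Given all other spins, two adjacent spins have correlation at most $\tanh\beta$. Hence $\ip{L_uf}{L_vf}\ge-\tanh\beta\,\|L_uf\|\|L_vf\|$ for $u\sim v$, and Lemma~\ref{lem:bochner} shows that the gap on $T$ is at least $1-2\sqrt{d-1}\tanh\beta$. On a finite $d$-regular graph of large girth, the test function $\sum_vx_v$ gives $\gamma\le1-d\beta+O(\beta^2)$, which is smaller. So the gap of the infinite tree is not, in general, the right limit.

\paragraph{Earlier work:}
Minlos \cite{Min96} constructed a ``one-particle'' invariant subspace for the stochastic Ising model on $\mathbb Z^k$ at sufficiently high temperature. Theorem~\ref{thm:main} is a variational counterpart that needs neither a lattice nor a perturbative expansion. Lubetzky and Sly \cite{LS13,LS14} related finite-volume and infinite-volume gaps in their proofs of cutoff; their localization uses subexponential volume growth. The ferromagnetic Ising model has an increasing slowest eigenfunction \cite{Nac03}, so its gap is visible in the magnetization, but this relies on monotonicity. For the Sherrington--Kirkpatrick model, a recent preprint \cite{OAI26} shows that a deterministic rate governs the cutoff time. For general succinctly described chains, estimating the convergence time is intractable \cite{BBM11}.

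\subsection{Applications to Computing the Gap and to Regular Graphs}

\begin{corollary}[Approximation Scheme]\label{cor:ptas}
Fix $d,q,\kappa,R_*$ and $\eps>0$. There is a deterministic algorithm that, given a mixing spin system with rational weights and description length $m$, computes $\gamma$ within a factor $1\pm\eps$. It runs in time $C\cdot m^{O(1)}$, where $C$ depends on the fixed parameters and the exponent is absolute.
\end{corollary}

For the next two results, fix $d\ge3$ and a \emph{homogeneous} model, meaning that $h_v=h$ and $w_{uv}=w$ for a symmetric $w$. Assume that it is mixing, with the same parameters, on all finite $d$-regular graphs. Write $\gamma(G)$ for its gap on $G$.

Let $U_\ell$ be the connected $d$-regular graph whose only cycle has length $\ell$. On $T$ and on $U_\ell$ the model has a unique Gibbs measure (see Section~\ref{sec:regular}). Define $\gamma(T)$ and $\gamma(U_\ell)$ as the infimum of $\|L\psi\|^2/\cE(\psi)$ over functions $\psi$ of finitely many spins. These are the usual $L^2$ gaps, since such functions form a core for the generator.

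Fix a root $o\in T$ and put $|v|=\dist(o,v)$. For $\lambda\in[-d,d]$, the \emph{spherical function} $s_\lambda$ is defined by $s_\lambda(0)=1$, $s_\lambda(1)=\lambda/d$ and $\lambda s_\lambda(k)=s_\lambda(k-1)+(d-1)s_\lambda(k+1)$. A \emph{radial family} $(\varphi_v)_{v\in T}$ consists of the translates of a function $\varphi_o$ of finitely many spins that is invariant under all automorphisms fixing $o$. Set
\begin{equation}\label{eq:gammalambda}
\gamma_\lambda=\inf\ \frac{\sum_vs_\lambda(|v|)\,\ip{L\varphi_o}{L\varphi_v}}{\sum_vs_\lambda(|v|)\,\ip{\varphi_o}{L\varphi_v}},
\end{equation}
where the infimum is over radial families with positive denominator. Both sums have finitely many nonzero terms. Since $s_d\equiv1$, the number $\gamma_d$ is the relaxation rate of invariant extensive observables.

\begin{theorem}[Large Girth]\label{thm:girth}
Let $G_n$ be connected $d$-regular graphs with girth tending to infinity, whose adjacency spectra converge to a closed set $\Sigma$ in Hausdorff distance. Then
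\[
\gamma(G_n)\longrightarrow\min\Big\{\gamma(T),\ \inf_{\lambda\in\Sigma}\gamma_\lambda\Big\}.
\]
The limit is at most $\min\{\gamma(T),\gamma_d\}$, with equality if $\Sigma\subseteq[-2\sqrt{d-1},2\sqrt{d-1}]\cup\{d\}$.
\end{theorem}

Thus non-bipartite Ramanujan graphs of large girth asymptotically maximize the Glauber gap among large-girth graphs, for all these models at once.

\begin{theorem}[Random Regular Graphs]\label{thm:random}
Let $G_n$ be a uniformly random $d$-regular graph on $n$ vertices. Let $\cC$ contain each $\ell\ge3$ independently with probability $1-\exp(-(d-1)^\ell/2\ell)$. Then $\gamma(G_n)$ converges in distribution to
\[
\min\Big\{\gamma(T),\ \gamma_d,\ \inf_{\ell\in\cC}\gamma(U_\ell)\Big\}.
\]
\end{theorem}

\begin{remark}[What is not proved]
Our radius $R$ grows very quickly with $1/\eps$, so the scheme is not fully polynomial. We produce one good local sum, and do not show that every slowest eigenfunction is close to a local sum. We also do not know whether $\gamma(U_\ell)$ is ever strictly smaller than $\min\{\gamma(T),\gamma_d\}$.
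\end{remark}

\subsection{Proof Idea}

Call a function \emph{slow} if its spectrum lies in $[\gamma,\gamma+\delta]$ for a small $\delta$. It suffices to find a slow $f$ that has constant correlation with a local sum. Running the dynamics for a constant time then suppresses the faster part of that sum, and enlarges its radius by only a constant. So suppose that no slow $f$ has such a correlation. This means that the derivatives $L_vf$ are almost orthogonal to all functions of the spins near $v$.

\paragraph{Derivatives of slow functions are slow:}
By pigeonholing over scales, we find annuli on which the derivatives $L_vf$ hardly depend. Condition (S) lets us read the spins inside and outside the annulus from two independent samples. The quantity $\|Lf\|^2\approx\gamma\,\cE(f)$ then splits into an inner and an outer part, and we show that the inner part is nonnegative up to a small error. As a function of the outer sample, $L_vf$ has mean nearly zero and Rayleigh quotient at most about $\gamma$. It is therefore nearly slow itself. The expansion of $\|Lf\|^2$ is the discrete Bochner method \cite{BCDP06,GJM26}. The separation into near and far variables is modeled on geometric methods for many-body Schr\"odinger operators \cite{Sim77}.

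\paragraph{Revealing spins at random:}
Reveal each spin with probability $\theta$, as in the pinning martingales of \cite{ALO20,CE22}. Let $A(\theta)$ be the largest fraction of the variance of a slow function that this explains. The rate at which we learn $f$ is controlled by what we already know about its derivatives. Since these are slow too, $A'\lesssim A$ up to small errors. But $A(0)=0$ and $A(\theta)\ge1/2$ for $\theta$ near $1$, which contradicts Gronwall's inequality.

Section~\ref{sec:apps} derives the applications from Theorem~\ref{thm:main}. Section~\ref{sec:locality} contains three locality lemmas, and Section~\ref{sec:main} proves the theorem.

\section{Preliminaries}

Constants hidden in $\lesssim$ and $O(\cdot)$ depend only on $d$ and $\kappa$. Every ball of radius $k$ has at most $b_k=(d+1)^k$ vertices. For a family $\xi=(\xi_v)$ of functions we write $\|\xi\|^2=\sum_v\|\xi_v\|^2$.

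For $\Lambda\subseteq V$, let $E_\Lambda f=\E[f\mid x_{V\setminus\Lambda}]$, $L_\Lambda=\sum_{v\in\Lambda}L_v$ and $P_t^\Lambda=e^{-tL_\Lambda}$, and let $P_t=P_t^V$. Each $L_v=I-E_v$ is an orthogonal projection. By the Markov property, $E_\Lambda$ and $E_{\Lambda'}$ commute when $\dist(\Lambda,\Lambda')\ge2$. Condition (P) says that
\begin{equation}\label{eq:P}
L_\Lambda\succeq\kappa\,(I-E_\Lambda)\qquad\text{for all }\Lambda\subseteq V .
\end{equation}
Testing with a function of one spin gives $\kappa\le\gamma\le1$. By permissiveness, every partial assignment that violates no constraint extends greedily to a feasible configuration.

Let $\psi=\sum_v\varphi_v$ be an $R$-local sum with $R\ge1$, and put $g_v=L_v\psi=\sum_{u\in B_R(v)}L_v\varphi_u$. Then $g_v$ depends only on $B_{2R}(v)$, so it is orthogonal to $\ran L_u$ for $u\notin B_{2R}(v)$. Therefore
\begin{equation}\label{eq:local}
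\cE(\psi)=\sum_v\E[g_v^2],\qquad\|L\psi\|^2=\sum_v\E\Big[g_v\sum_{u\in B_{2R}(v)}g_u\Big].
\end{equation}
The $v$-th term of each sum involves only the spins in $B_{4R}(v)$. Cauchy--Schwarz gives
\begin{equation}\label{eq:localbound}
\cE(\psi)\le b_R^2\,\|\varphi\|^2,\qquad\|L\psi\|^2\le b_{2R}\,\cE(\psi).
\end{equation}

We use two published facts.

\begin{fact}[Detectability lemma \cite{AAV16}]\label{fact:dl}
Let $Q_1,\dots,Q_m$ be orthogonal projections, each commuting with all but at most $d$ of the others. If $\phi'=\prod_i(I-Q_i)\phi$, with the product taken in any order, then $\|\phi'\|^2+d^{-2}\sum_i\|Q_i\phi'\|^2\le\|\phi\|^2$.
\end{fact}

\begin{fact}[\cite{FTN91}, Chapters II and III]\label{fact:tree}
Let $\Aut=\operatorname{Aut}(T)$ and let $K$ be the stabilizer of $o$. Every irreducible unitary representation $\pi$ of $\Aut$ is of one of two kinds. Either it is square-integrable, and hence contained in the regular representation, or it has a $K$-fixed unit vector $\zeta_o$ with $\ip{\pi(g)\zeta_o}{\zeta_o}=s_\lambda(|go|)$ for some $\lambda\in[-d,d]$.
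\end{fact}

\section{Algorithms and Limits from Local Sums}\label{sec:apps}

\paragraph{Algorithm:}
Let $0<\eps<\kappa/2$, take $R$ from Theorem~\ref{thm:main}, and let $\eta>0$ be small in terms of $\eps$ and $b_{2R}$.
\begin{enumerate}
\item Find a feasible configuration $z$ greedily.
\item For each $v$, compute by enumeration the law $\tilde\mu_v$ of the spins in $B_{4R}(v)$, given that $x=z$ outside $B_{R_*(4R,\eta)}(v)$.
\item Represent an $R$-local sum by the tables of values of the $\varphi_v$. Form the quadratic forms $\tilde Q_1$ and $\tilde Q_2$ obtained from the two sums in \eqref{eq:local} by using $\tilde\mu_v$ in the $v$-th term.
\item Output the largest $a\in\eps\mathbb Z\cap[0,2]$ for which $\tilde Q_2-a\tilde Q_1$ is positive semidefinite.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:ptas}]
The forms have dimension at most $q^{b_R}|V|$ and rational entries, so exact Gaussian elimination tests semidefiniteness in polynomial time. By (S), $|\tilde\mu_v(\sigma)-\mu(\sigma)|\le2\eta\,\mu(\sigma)$ for every $\sigma$. Hence
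\[
|\tilde Q_1(\psi)-\cE(\psi)|\le2\eta\,\cE(\psi),\qquad\big|\tilde Q_2(\psi)-\|L\psi\|^2\big|\le2\eta\,b_{2R}\,\cE(\psi).
\]
Every $\psi$ satisfies $\|L\psi\|^2\ge\gamma\,\cE(\psi)$, and some $R$-local sum has $\|L\psi\|^2<(\gamma+\eps)\cE(\psi)$. For small $\eta$ the output is therefore within $2\eps$ of $\gamma$. Since $\gamma\ge\kappa$, rescaling $\eps$ gives the multiplicative guarantee.
\end{proof}

\subsection{Regular Graphs}\label{sec:regular}

Every ball of $T$ or $U_\ell$ occurs in some finite $d$-regular graph, and every admissible boundary condition on it is feasible there. So (S) implies that the Gibbs measures on $T$ and $U_\ell$ are unique, and hence invariant under automorphisms. It also implies that if a large ball of $G$ is isomorphic to a ball of $T$ or $U_\ell$, then the marginals near the two centers are close, uniformly in $G$. We use these facts without further comment.

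\begin{proposition}[Lower Bound]\label{prop:lower}
Let $\Sigma\subseteq[-d,d]$ be closed and let $\cC\subseteq\{3,4,\dots\}$. Let $G_n$ be connected $d$-regular graphs all of whose adjacency eigenvalues are within $o(1)$ of $\Sigma$. Suppose that for each $k$ and all large $n$, the cycles of length at most $k$ in $G_n$ are bounded in number, are at pairwise distance more than $k$, and have their lengths in $\cC$. Then
\[
\liminf_n\gamma(G_n)\ \ge\ \gamma_*:=\min\Big\{\gamma(T),\ \inf_{\lambda\in\Sigma}\gamma_\lambda,\ \inf_{\ell\in\cC}\gamma(U_\ell)\Big\}.
\]
\end{proposition}

\begin{proof}
Suppose not. Along a subsequence, $\gamma(G_n)+\eps\le a<\gamma_*$ for some fixed $\eps>0$ and $a$. Take $R$ from Theorem~\ref{thm:main}. Regard $Q(\psi)=\|L\psi\|^2-a\,\cE(\psi)$ as a quadratic form in the tables $(\varphi_v(\sigma))$, where $\sigma$ ranges over feasible assignments to $B_R(v)$, and give the tables the Euclidean norm. The matrix of $Q$ has bounded entries and bounded range. By permissiveness, each such $\sigma$ has probability bounded below. So Theorem~\ref{thm:main} gives, on each $G_n$, a unit eigenvector of this matrix with eigenvalue at most $-c'$, where $c'>0$ does not depend on $n$.

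\emph{Step 1: removing short cycles.}
Suppose that for some $k$, the mass of the eigenvector within distance $k$ of the cycles of length at most $k$ does not tend to zero. Along a subsequence, a single cycle of a fixed length $\ell\in\cC$ retains positive mass. Seen from that cycle, $G_n$ converges locally to $U_\ell$. A further subsequence of the eigenvectors converges pointwise to a nonzero square-summable eigenvector on $U_\ell$ with negative eigenvalue. Truncating it to a finite set gives $\gamma(U_\ell)<a$, a contradiction.

We may therefore erase the tables within distance $k_n$ of all cycles of length at most $k_n$, for some slowly growing $k_n\to\infty$, and still have $Q\le-c'+o(1)$. Every remaining table sits at the center of a tree ball of diverging radius.

\emph{Step 2: lifting to the tree.}
Normalize the Haar measure of the unimodular group $\Aut$ so that $K$ has mass one. Let $\pi$ be a unitary representation of $\Aut$ on $\mathcal H$. A \emph{field} is a family $(\Phi_v)_{v\in T}$, where $\Phi_v$ is an $\mathcal H$-valued function of the spins in $B_R(v)$, such that $\Phi_{gv}(gx)=\pi(g)\Phi_v(x)$. Put
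\[
D_u\Phi=\sum_vL_u\Phi_v,\qquad Q_\pi(\Phi)=\sum_u\E\ip{D_u\Phi}{D_o\Phi}_{\mathcal H}-a\,\E\|D_o\Phi\|_{\mathcal H}^2 .
\]
These sums have finitely many nonzero terms, and $Q_\pi$ is real because some automorphism swaps $u$ and $o$.

Let $\mathcal A$ be the space of tables on $B_R(o)$. A field is determined by $\Phi_o$, which may be any $K$-invariant vector of $\mathcal H\otimes\mathcal A$. The form $Q_\pi$ is a finite sum of terms $\ip{(\pi(g)\otimes M_g)\Phi_o}{\Phi_o}$, with $g$ and $M_g$ independent of $\pi$. Compress this sum by the projection $\int_K\pi(k)\otimes k\,dk$. The result is a self-adjoint element $\mathfrak q\in C^*(\Aut)\otimes\operatorname{End}(\mathcal A)$ such that $\pi(\mathfrak q)$ represents $Q_\pi$ on $K$-invariant vectors and vanishes on their orthogonal complement.

Write $G_n=\Gamma_n\backslash T$, and let $\pi_n$ be right translation on $L^2(\Gamma_n\backslash\Aut)$. Our tables lift to a $\Gamma_n$-invariant family $(\varphi_v)_{v\in T}$, and
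\begin{equation}\label{eq:lift}
\Phi_v(x)(\Gamma_ng)=\varphi_{gv}(gx)
\end{equation}
defines a field. The space $\Gamma_n\backslash\Aut$ consists of one copy of $K$ for each vertex of $G_n$. Hence $\|\Phi_o\|\le1$, and \eqref{eq:local} gives $Q_{\pi_n}(\Phi)\le-c'+o(1)$.

Let $\mathcal I$ be the closed ideal $\{\mathfrak b\in C^*(\Aut):\|\pi_n(\mathfrak b)\|\to0\}$. We have shown that the negative part of $\mathfrak q$ is nonzero modulo $\mathcal I$. So there is an irreducible representation $\pi$ that vanishes on $\mathcal I$ and has a field $\Phi$ with $Q_\pi(\Phi)<0$. We apply Fact~\ref{fact:tree} to $\pi$.

\emph{Step 3: the two kinds of representation.}
Suppose $\pi$ is contained in the regular representation. Formula \eqref{eq:lift}, with the trivial group in place of $\Gamma_n$, identifies $\Phi$ with square-summable tables on $T$ on which $Q$ is negative. Truncating, and taking the real or imaginary part, gives $\gamma(T)<a$. This is a contradiction.

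Otherwise $\pi$ has a $K$-fixed vector $\zeta_o$ with parameter $\lambda$. Let $\mathfrak a$ be the indicator of $\{g:|go|=1\}$. It acts on the $K$-fixed vectors of $\pi_n$ as the adjacency matrix of $G_n$, and on $\zeta_o$ as $\lambda$. If $\lambda\notin\Sigma$, choose a continuous $F$ that vanishes near $\Sigma$ and has $F(\lambda)=1$. Then $\mathbf 1_KF(\mathfrak a)$ lies in $\mathcal I$ but is not killed by $\pi$. Hence $\lambda\in\Sigma$.

The vectors $\zeta_{go}=\pi(g)\zeta_o$ span a dense subspace. After approximating $\Phi_o$ and averaging over $K$, we may assume that $\Phi_v=\sum_w\zeta_w\varphi_{w,v}$, where the scalar functions $\varphi_{w,v}$ are equivariant in $(w,v)$ and vanish when $\dist(w,v)$ is large. Then $\varphi_w=\sum_v\varphi_{w,v}$ is a radial family and $D_u\Phi=\sum_w\zeta_wL_u\varphi_w$. Expand $Q_\pi$ using $\ip{\zeta_w}{\zeta_{w'}}=s_\lambda(\dist(w,w'))$, and apply to each term an automorphism that swaps $w$ and $o$. This gives
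\[
Q_\pi(\Phi)=\sum_vs_\lambda(|v|)\ip{L\varphi_o}{L\varphi_v}-a\sum_vs_\lambda(|v|)\ip{\varphi_o}{L\varphi_v}.
\]
We may again take $\varphi$ real. The last sum equals $\E\|D_o\Phi\|^2$, which is positive because $Q_\pi(\Phi)\ne0$. So $\gamma_\lambda<a$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
The lower bound is Proposition~\ref{prop:lower} with $\cC=\emptyset$. Copying a function of finitely many spins from $T$ to $G_n$ gives $\limsup\gamma(G_n)\le\gamma(T)$.

Now fix $\lambda\in\Sigma$ and a radial family. Let $\zeta$ be a unit adjacency eigenvector of $G_n$ with eigenvalue $\lambda_n\to\lambda$, and put $\psi=\sum_v\zeta(v)\varphi_v$. The kernels $\ip{\varphi_u}{L\varphi_v}$ and $\ip{L\varphi_u}{L\varphi_v}$ have bounded range. They converge uniformly to their values on $T$, which depend only on $\dist(u,v)$. For fixed $k$ and large $n$, the distance-$k$ matrix of $G_n$ acts on $\zeta$ as $s_{\lambda_n}(k)$ times the size of the $k$-sphere in $T$. So $\|L\psi\|^2/\cE(\psi)$ converges to the ratio in \eqref{eq:gammalambda}, and $\limsup\gamma(G_n)\le\gamma_\lambda$.

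The same computation on $T$, with finitely supported approximate eigenvectors, shows that $\gamma(T)\le\gamma_\lambda$ for $|\lambda|\le2\sqrt{d-1}$. Since $d\in\Sigma$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
The numbers of $\ell$-cycles in $G_n$ converge jointly to independent Poisson variables with means $(d-1)^\ell/2\ell$. For fixed $k$, with high probability no two cycles of length at most $k$ are within distance $k$ \cite{Wor99}. With high probability all nontrivial eigenvalues have absolute value at most $2\sqrt{d-1}+o(1)$ \cite{Fri08}. By Skorokhod's representation theorem, we can couple the $G_n$ so that these statements hold almost surely in the limit.

Proposition~\ref{prop:lower} and the last paragraph of the previous proof give the lower bound. For the upper bound, $G_n$ eventually contains any given ball of $T$, and of $U_\ell$ for $\ell\in\cC$. To obtain $\gamma_d$, sum a radial family over the $n-o(n)$ vertices whose relevant neighborhoods are trees.
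\end{proof}

\section{Locality of the Dynamics}\label{sec:locality}

The first lemma is an $L^2$ form of the standard finite speed of propagation estimate.

\begin{lemma}[Finite Speed]\label{lem:speed}
Let $\Lambda'\subseteq\Lambda$ and $Z=\Lambda\setminus\Lambda'$. Suppose $f$ depends only on the spins in $D$, and $\dist(D,Z)\ge\ell$. Then
\[
\|P_t^\Lambda f-P_t^{\Lambda'}f\|\le2\sqrt p\,\|f\|,\qquad\text{where }p=\min(|D|,|Z|)\,\frac{(dt)^\ell}{\ell!}.
\]
\end{lemma}

\begin{proof}
Run both chains from the same configuration with the same clocks. Make identical updates at a vertex of $\Lambda'$ whenever its neighbors agree. A disagreement in $D$ at time $t$ requires a path from $Z$ to $D$ whose clocks ring in order. A union bound over the first or the last $\ell$ steps of the path bounds the probability of this by $p$. By Cauchy--Schwarz, pointwise,
\[
|P_t^\Lambda f-P_t^{\Lambda'}f|\le\sqrt p\,\big((P_t^\Lambda f^2)^{1/2}+(P_t^{\Lambda'}f^2)^{1/2}\big).
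\]
Both chains preserve $\mu$, so taking norms finishes the proof.
\end{proof}

For a family $\xi$, let $N(\xi)=\|\xi\|^2+\sum_v\sum_{u\sim v}\ip{\xi_u}{\xi_v}$. This quadratic form has norm at most $d+1$.

\begin{lemma}[Bochner Expansion]\label{lem:bochner}
If $\xi_v\in\ran L_v$ for every $v$, then
\[
\Big\|\sum_v\xi_v\Big\|^2\le N(\xi)+\sum_v\ip{\xi_v}{L_{V\setminus B_1(v)}\,\xi_v}.
\]
Equality holds if $\xi_v=L_vf$ for a single function $f$.
\end{lemma}

\begin{proof}
If $\dist(u,v)\ge2$, then $L_u$ and $L_v$ commute. So
\[
\ip{\xi_u}{\xi_v}=\ip{L_v\xi_u}{L_u\xi_v}\le\tfrac12\big(\|L_v\xi_u\|^2+\|L_u\xi_v\|^2\big).
\]
Sum over ordered pairs. When $\xi_v=L_vf$ we have $L_v\xi_u=L_u\xi_v$.
\end{proof}

\subsection{Revealing One More Spin}

Write $f_S=\E[f\mid x_S]$. The next lemma rests on a simple observation: resampling an independent set increases the radius of a local sum by at most one.

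\begin{lemma}[Increments from Derivatives]\label{lem:increments}
There is $c_1>0$, depending only on $d$ and $\kappa$, such that for all $f$, all $S\subseteq V$ and all $r\ge1$,
\[
\sum_{v\notin S}\|f_{S\cup\{v\}}-f_S\|^2\ \lesssim\ \sum_v\big\|\E[L_vf\mid x_{S\cup B_r(v)}]\big\|^2+e^{-c_1r}\|f\|^2 .
\]
\end{lemma}

\begin{proof}
Let $W$ be the left side, let $\Lambda=V\setminus S$, and put $\phi_0=\sum_{v\in\Lambda}(f_{S\cup\{v\}}-f_S)$. Then $\ip{f}{\phi_0}=W$ and $E_\Lambda\phi_0=0$. For $v\in\Lambda$, only the $v$-th summand depends on $x_v$. So \eqref{eq:P} gives $\|\phi_0\|^2\le W/\kappa$.

Partition $\Lambda$ into $d+1$ independent sets, and let $C_0,C_1,\dots$ run through them cyclically. Put $\phi_{k+1}=E_{C_k}\phi_k$. Every $\phi_k$ satisfies $E_\Lambda\phi_k=0$. By Fact~\ref{fact:dl} and \eqref{eq:P}, each round of $d+1$ steps divides the squared norm by at least $1+\kappa/d^2$. Thus $\|\phi_k\|\lesssim e^{-c_1k}\sqrt W$ for a suitable $c_1$.

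Order the vertices, and write
\[
\phi_k-\phi_{k+1}=\sum_{w\in C_k}\xi_{k,w},\qquad\xi_{k,w}=L_wE_{\{u\in C_k:\,u<w\}}\phi_k .
\]
For fixed $k$ these terms are orthogonal, so $\sum_w\|\xi_{k,w}\|^2\le\|\phi_k\|^2$. By induction, $\phi_k$ is a sum over $v$ of functions of $x_{S\cup B_k(v)}$. The operator $E_{\{u\in C_k:\,u<w\}}$ raises the radius to $k+1$, and $L_w$ then kills every term whose ball misses $w$. So $\xi_{k,w}$ depends only on $x_{S\cup B_{2k+2}(w)}$.

Let $m=\lfloor r/2\rfloor$ and $\xi_w=\sum_{k<m:\,w\in C_k}\xi_{k,w}$. Then $\xi_w$ lies in $\ran L_w$ and depends only on $x_{S\cup B_r(w)}$, and $\|\xi\|\le\sum_k\|\phi_k\|\lesssim\sqrt W$. Hence
\[
W=\sum_w\ip{L_wf}{\xi_w}+\ip{f}{\phi_m}\lesssim\Big(\sum_w\|\E[L_wf\mid x_{S\cup B_r(w)}]\|^2\Big)^{1/2}\sqrt W+e^{-c_1r/2}\|f\|\sqrt W.\qedhere
\]
\end{proof}

\section{Local Sums Attain the Gap}\label{sec:main}

Let $\Pi_\delta$ be the spectral projection of $L$ onto $(0,\gamma+\delta]$. A \emph{$\delta$-slow} function is a unit vector in its range. Define
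\[
\Loc_r(f)=\sum_v\big\|\E[L_vf\mid x_{B_r(v)}]\big\|^2,
\]
which is nondecreasing in $r$. Every parameter chosen below depends only on $d,\kappa,R_*,\eps$ and earlier choices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The following claim expresses that derivatives of slow functions are slow. We prove it at the end. In it, $x$ and $y$ are independent samples of $\mu$, and a superscript shows the variable on which an operator acts.

\begin{claim}\label{claim}
For every $\eta\in(0,1/2]$ and $r_0\ge1$ there is $r^*$ with the following property. Let $\delta,\delta'\in(0,1]$ and let $f$ be $\delta$-slow. Then there are $r\in[r_0,r^*]$ and functions $H_v(x,y)$ with $\|H\|\lesssim1$ such that
\begin{enumerate}
\item[(a)] $\|(I-\Pi_{\delta'})^yH\|^2\lesssim(\Loc_r(f)+\delta+\eta^{1/4})/\delta'$;
\item[(b)] $\sum_v\|\E[L_vf\mid x_{S\cup B_r(v)}]\|^2\lesssim\sum_v\|\E[H_v\mid x,y_S]\|^2+\eta$ for every $S\subseteq V$.
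\end{enumerate}
\end{claim}

\emph{Some slow function has a local component.}
Assume $\eps\le1$ and put $\delta_0=\eps/3$. We show that there are $\bar r$ and $c_0>0$ such that
\begin{equation}\label{eq:overlap}
\Loc_{\bar r}(f)\ge c_0\quad\text{for some $\delta_0$-slow }f .
\end{equation}
Let $S$ contain each vertex independently with probability $\theta$, and let $M_\theta=\E_S[E_{V\setminus S}]$. Then $0\preceq M_\theta\preceq I$. Put $a_f(\theta)=\ip{f}{M_\theta f}=\E_S\|f_S\|^2$, and let $A(\theta,\delta)$ be the maximum of $a_f(\theta)$ over $\delta$-slow $f$.

Let $f$ be $\delta$-slow with $\delta\le1$. Then $a_f(0)=0$. By \eqref{eq:P}, $1-a_f(\theta)\le(1-\theta)\cE(f)/\kappa\le2(1-\theta)/\kappa$. With $\theta_0=1-\kappa/4$, we get
\begin{equation}\label{eq:half}
A(\theta_0,\delta)\ge1/2 .
\end{equation}
Differentiating the product measure on $S$ gives
\[
a_f'(\theta)=\frac1{1-\theta}\,\E_S\sum_{v\notin S}\|f_{S\cup\{v\}}-f_S\|^2 .
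\]
For $\theta\le\theta_0$, Lemma~\ref{lem:increments} and part (b) of the claim bound this by $O(\ip{H}{M_\theta^yH}+\eta+e^{-c_1r_0})$. Applying the definition of $A$ for each fixed $v$ and $x$,
\[
\ip{H}{M_\theta^yH}\le2A(\theta,\delta')\|H\|^2+2\|(I-\Pi_{\delta'})^yH\|^2 .
\]
By part (a), there is therefore a constant $C_1=C_1(d,\kappa)$ such that
\begin{equation}\label{eq:ode}
a_f'(\theta)\le C_1A(\theta,\delta')+C_1\Big(\frac{\Loc_{r^*}(f)+\delta+\eta^{1/4}}{\delta'}+e^{-c_1r_0}\Big).
\end{equation}

Choose $m$ with $C_1^m/m!\le1/8$, and put $\alpha=e^{-C_1}/8$. For $j=0,\dots,m-1$ in turn, take $\delta'=\delta_j$. Choose $\delta=\delta_{j+1}\le\delta_j$, $\eta$, $r_0$ and $\beta_j>0$ so that the second term of \eqref{eq:ode} is at most $\alpha$ whenever $\Loc_{r^*}(f)\le\beta_j$. Let $\bar r$ be the largest of the $m$ resulting values of $r^*$, and let $c_0=\min_j\beta_j$.

If \eqref{eq:overlap} fails, then integrating \eqref{eq:ode} gives, for $\theta\le\theta_0$ and every $j<m$,
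\[
A(\theta,\delta_{j+1})\le\alpha+C_1\int_0^\theta A(s,\delta_j)\,ds .
\]
Iterating from $A\le1$ yields $A(\theta_0,\delta_m)\le\alpha e^{C_1}+C_1^m/m!\le1/4$. This contradicts \eqref{eq:half} and proves \eqref{eq:overlap}.

\emph{Suppressing the faster modes.}
Take $f$ from \eqref{eq:overlap}. Put $\chi_v=\E[L_vf\mid x_{B_{\bar r}(v)}]$ and $\psi_0=\sum_v\chi_v$. This conditional expectation commutes with $L_v$, so $\chi_v\in\ran L_v$. It follows that $\ip{f}{\psi_0}=\Loc_{\bar r}(f)$, and hence $\|\Pi_{\delta_0}\psi_0\|\ge c_0$. Also $\|\chi\|^2\le\cE(f)\le2$, and $\chi_u\perp\chi_v$ when $\dist(u,v)>\bar r$. So $\|\psi_0\|^2\le2b_{\bar r}$.

Let $Q(\psi)=\|L\psi\|^2-(\gamma+3\delta_0)\cE(\psi)$. In $Q(P_t\psi_0)$, the eigenvalue $z$ carries the factor $z(z-\gamma-3\delta_0)e^{-2tz}$. For $t\ge1/\kappa$, the function $z^2e^{-2tz}$ decreases on $[\gamma,\infty)$. Hence
\[
Q(P_t\psi_0)\le e^{-2t(\gamma+\delta_0)}\big(-2\kappa\delta_0c_0^2+8b_{\bar r}e^{-4t\delta_0}\big).
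\]
Fix $t\ge1/\kappa$ with $8b_{\bar r}e^{-4t\delta_0}\le\kappa\delta_0c_0^2$. Then $Q(P_t\psi_0)\le-4c$, where $c=\kappa\delta_0c_0^2e^{-4t}/4$.

For $k\ge\bar r$, the function $\psi^{(k)}=\sum_vP_t^{B_k(v)}\chi_v$ is a $(k+1)$-local sum, and it equals $P_t\psi_0$ once $k\ge|V|$. By Lemma~\ref{lem:speed}, the summands of $\psi^{(k+1)}-\psi^{(k)}$ have total squared norm at most $8b_{\bar r}(dt)^{k-\bar r}/(k-\bar r)!$. This decays faster than any exponential in $k$. By \eqref{eq:localbound}, $\psi^{(k)}$ converges to $P_t\psi_0$ in the seminorms $\cE^{1/2}$ and $\|L\cdot\|$, uniformly over all systems with the given parameters. Both seminorms of $P_t\psi_0$ are at most $\|\psi_0\|$. So there is a uniform $R$ with $Q(\psi^{(R-1)})\le-2c$, and $\psi=\psi^{(R-1)}/\sqrt2$ has the required properties.

\begin{proof}[Proof of Claim~\ref{claim}]
Write $g_v=L_vf$. Then $\|g\|^2=\cE(f)\le2$, and Lemma~\ref{lem:bochner} gives
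\begin{equation}\label{eq:energy}
N(g)+\sum_v\ip{g_v}{L_{V\setminus B_1(v)}\,g_v}=\|Lf\|^2\le(\gamma+\delta)\|g\|^2 .
\end{equation}
In particular, the sum on the left is $O(1)$.

\emph{Choosing a scale.}
To any $r\ge1$ we associate radii $r<\rho<\rho'<r^+$, chosen in this order. Below, ``error'' means the factor $2\sqrt p$ in Lemma~\ref{lem:speed} with $t=1$.
\begin{itemize}
\item Take $\rho\ge R_*(r,\eta)$ so that the error is at most $\eta$ when $|D|\le b_r$ and $\ell=\rho-r$.
\item Take $\rho'=R_*(\rho+1,\eta)$.
\item Take $r^+\ge\rho'+2$ so that the error is at most $\eta$ when $|Z|\le b_{\rho'+1}$ and $\ell=r^+-\rho'-1$.
\end{itemize}
Put $r_{i+1}=r_i^+$ and $r^*=r_{\lceil\eta^{-2}\rceil}$. For each $v$, the annuli $B_{r_{i+1}}(v)\setminus B_{r_i}(v)$ are disjoint and avoid $B_1(v)$. By \eqref{eq:energy}, there is $r=r_i\le r^*$ such that the annuli $\Lambda_v=B_{r^+}(v)\setminus B_r(v)$ satisfy $\sum_v\ip{g_v}{L_{\Lambda_v}g_v}\lesssim\eta^2$. Let $\bar g_v=E_{\Lambda_v}g_v$. Then $\bar g_v\in\ran L_v$, and \eqref{eq:P} gives
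\begin{equation}\label{eq:close}
\|g-\bar g\|\lesssim\eta .
\end{equation}

\emph{Separating the inside from the outside.}
Let $\phi$ depend only on the spins in $B_{\rho+1}(v)$ and in $V\setminus B_{\rho'}(v)$. Define $J_v\phi(x,y)$ by reading the first group of spins from $x$ and the second from $y$. By (S), the combined assignment is feasible, and for two such functions
\begin{equation}\label{eq:isometry}
|\ip{J_v\phi}{J_v\phi'}-\ip{\phi}{\phi'}|\le\eta\|\phi\|\|\phi'\| .
\end{equation}
Moreover, $J_vL_u=L_u^xJ_v$ for $u\in B_\rho(v)$, and $J_vL_u=L_u^yJ_v$ for $u\notin B_{\rho'+1}(v)$.

Define $H_v=J_v\bar g_v$. It lies in $\ran L_v^x$. It depends on $x$ only inside $B_r(v)$, and on $y$ only outside $B_{r^+}(v)$. If $u\sim v$, then also $H_u=J_v\bar g_u$. So \eqref{eq:close} and \eqref{eq:isometry} give
\begin{equation}\label{eq:N}
\|H\|^2=\|g\|^2+O(\eta),\qquad N(H)=N(g)+O(\eta).
\end{equation}
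Split the sum in \eqref{eq:energy} as $e_{\rm in}+e_{\rm out}$, where
\[
e_{\rm in}=\sum_v\ip{g_v}{L_{B_\rho(v)\setminus B_1(v)}\,g_v},\qquad e_{\rm out}=\sum_v\ip{g_v}{L_{V\setminus B_\rho(v)}\,g_v}.
\]
Put $t=\sqrt\eta$. Then
\begin{align}
\sum_v\big\langle H_v,\big(I-P_t^{V\setminus B_1(v)}\big)^xH_v\big\rangle&\le t\,e_{\rm in}+O(\eta),\label{eq:in}\\
\sum_v\ip{H_v}{(I-P_t)^yH_v}&\le t\,e_{\rm out}+O(\eta).\label{eq:out}
\end{align}
To see this, first use Lemma~\ref{lem:speed} to restrict the dynamics to $B_\rho(v)\setminus B_1(v)$ in \eqref{eq:in}, and to $V\setminus B_{\rho'+1}(v)$ in \eqref{eq:out}. The restricted dynamics commute with $J_v$, so \eqref{eq:isometry} lets us replace $H_v$ by $\bar g_v$. Then \eqref{eq:close} lets us replace $\bar g_v$ by $g_v$. Each of these three steps costs $O(\eta)$ in total. Finally, use $I-P_t^\Lambda\preceq tL_\Lambda$.

\emph{The inner part is almost nonnegative.}
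Let $\xi_v=\big(P_{t/2}^{V\setminus B_1(v)}\big)^xH_v$, which still lies in $\ran L_v^x$. For $z\ge0$, both $(1-e^{-z/2})^2$ and $ze^{-z}$ are at most $1-e^{-z}$. By the spectral theorem and \eqref{eq:in},
\[
\|\xi-H\|^2\lesssim\sqrt\eta,\qquad\sum_v\ip{\xi_v}{L^x_{V\setminus B_1(v)}\,\xi_v}\le e_{\rm in}+O(\sqrt\eta).
\]
Apply Lemma~\ref{lem:bochner} to $\xi$ for each fixed $y$, and average. Together with \eqref{eq:N}, this gives
\[
0\le N(\xi)+e_{\rm in}+O(\sqrt\eta)\le N(g)+e_{\rm in}+O(\eta^{1/4}).
\]
Substituting in \eqref{eq:energy}, we get $e_{\rm out}\le(\gamma+\delta)\|g\|^2+O(\eta^{1/4})$. By \eqref{eq:N} and \eqref{eq:out},
\begin{equation}\label{eq:outer}
t^{-1}\ip{H}{(I-P_t)^yH}\le\gamma\|H\|^2+O(\delta+\eta^{1/4}).
\end{equation}

\emph{Proof of (a).}
Write $H=H^0+H^{\rm low}+H^{\rm high}$ according to the parts $\{0\}$, $[\gamma,\gamma+\delta']$ and $(\gamma+\delta',\infty)$ of the spectrum of $L^y$. The function $(1-e^{-tz})/t$ is increasing, and it is at least $z-2t$ on $[0,2]$. So the left side of \eqref{eq:outer} is at least $\gamma\|H^{\rm low}\|^2+(\gamma+\delta')\|H^{\rm high}\|^2-O(t)$. Therefore
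\[
\delta'\|H^{\rm high}\|^2\le\gamma\|H^0\|^2+O(\delta+\eta^{1/4}).
\]
The function $H_v^0=\E[H_v\mid x]$ depends only on $x_{B_r(v)}$, so it is fixed by $E_{\Lambda_v}$. By \eqref{eq:isometry},
\[
\|H_v^0\|^2=\ip{J_vH_v^0}{J_v\bar g_v}\le\ip{H_v^0}{g_v}+\eta\|H_v^0\|\|g_v\| .
\]
Hence $\|H_v^0\|\le\|\E[g_v\mid x_{B_r(v)}]\|+\eta\|g_v\|$, and so $\|H^0\|^2\lesssim\Loc_r(f)+\eta^2$. Since $(I-\Pi_{\delta'})^yH=H^0+H^{\rm high}$, part (a) follows.

\emph{Proof of (b).}
Fix $v$ and let $S'=S\setminus B_\rho(v)$. Write $\bar g_v=\bar g_v(\sigma,\tau)$, where $\sigma=x_{B_r(v)}$ and $\tau=x_{V\setminus B_{r^+}(v)}$. Put
\[
F(\sigma,x_{S'})=\sum_\tau\mu(\tau\mid x_{S'})\,\bar g_v(\sigma,\tau).
\]
Condition (S), for the pinning $x_{S'}$ and the radii $\rho+1$ and $\rho'$, gives the pointwise bound
\[
\big|\E[\bar g_v\mid x_{S'\cup B_\rho(v)}]-F\big|\le\eta\,\E\big[|\bar g_v|\ \big|\ x_{S'\cup B_\rho(v)}\big].
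\]
Condition (S), for $\mu$ and the radii $r$ and $\rho$, gives
\[
\|F\|^2\le2\,\|F(x_{B_r(v)},y_{S'})\|^2=2\,\|\E[H_v\mid x,y_{S'}]\|^2\le2\,\|\E[H_v\mid x,y_S]\|^2 .
\]
Since $S\cup B_r(v)\subseteq S'\cup B_\rho(v)$, we conclude that
\[
\|\E[g_v\mid x_{S\cup B_r(v)}]\|\le\|g_v-\bar g_v\|+\eta\|g_v\|+\sqrt2\,\|\E[H_v\mid x,y_S]\| .
\]
Square, sum over $v$, and use \eqref{eq:close}.
\end{proof}
This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
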